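\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{microtype}
\usepackage[parfill]{parskip}
\usepackage[top=1in, bottom=1in, left=1.5in, right=1.5in]{geometry}
\usepackage{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\cs}{\mathcal S}
\newcommand{\cc}{\mathcal C}
\newcommand{\PMod}{\mathrm{PMod}}
\newcommand{\del}{\partial}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prob}[Thm]{Problem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title{Coloring curves by area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gaster, Greene, and Vlamis that the graph of separating curves on a surface of Euler characteristic $-k$ has chromatic number of order $k \log k$.
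The proof works in any hyperbolic metric, and its one geometric step is a packing of disks.
We also use area to color the curves in a homology class, and we recover their bounds $g \log g$ and $g \cdot 4^g$ for the curve graph of a closed surface.
A few more lines lower the second bound to $3 \cdot 4^g$.
\end{abstract}

\maketitle

\section{Introduction}

The curves on a surface form an infinite graph, in which a vertex typically has infinitely many neighbors.
Finitely many colors nevertheless suffice to color it.
This note gives short proofs of the main estimates on how many are needed.

Throughout, $S$ is a compact, connected, oriented surface.
A \emph{curve} is an isotopy class of simple closed curves on $S$ that bound no disk and are not parallel to the boundary.
Curves are the vertices of the \emph{curve graph} $\cc(S)$, and distinct curves are adjacent when they can be drawn disjointly.
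The separating curves span a subgraph $\cs(S)$, and the curves that represent $\pm v \in H_1(S;\bz)$ span a subgraph $\cc_v(S)$.
We write $\chi(G)$ and $\omega(G)$ for the chromatic and clique numbers of a graph $G$.

The finiteness of $\chi(\cc(S))$ is due to Bestvina, Bromberg, and Fujiwara \cite[Lemma 5.6]{BBF}, whose bound is doubly exponential in the genus.
Gaster, Greene, and Vlamis found the order of growth of $\chi(\cs(S))$, computed $\chi(\cc_v(S))$, and deduced a singly exponential bound \cite{GGV}.
Bering, Ford, Ghai, Lyon, and Shah, who recently carried part of their method over to spheres in 3-manifolds, cite this bound as the best known \cite{BFGLS}.

\subsection{Prelude.}
On a planar surface, a curve can be colored according to the set of holes on its smaller side.
Adjacent curves yield sets that are disjoint or strictly nested, and $O(n \log n)$ colors distinguish all such pairs of subsets of an $n$-element set.
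The difficulty on a general surface is to find $O(k)$ points that can stand in for the holes.

In \cite[\S4]{GGV}, following an idea of Buser and Parlier \cite{BP}, these points avoid every simple closed geodesic, and the number of them in a geodesic subsurface is exactly proportional to its area.
To produce them, the authors choose a metric with short pant cuffs, locate all simple geodesic arcs in the universal cover of a pair of pants, and pass to a limit.
They also mention, without details, an alternative due to Biringer that uses train tracks.

Our observation is that neither of these two properties is needed.
It is enough to have \emph{at least one} point inside every geodesic subsurface.
Every such subsurface contains a disk of a universal radius, so the centers of a maximal packing by disks of half that radius will do.
The argument requires no special metric, no limit, and no normal form for curves.

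\subsection{Statement of results.}
In \S\ref{sec: separating}, we prove the main theorem, which is \cite[Theorem 1.3]{GGV} with explicit constants:

\begin{Thm}
\label{thm: separating}
For a surface $S$ of Euler characteristic $-k<0$,
\[
\tfrac k2 \log \tfrac k8 \;\le\; \chi(\cs(S)) \;\le\; 27k \log_2(54k).
\]
In particular, $\chi(\cs(S)) = \Theta(k \log k)$.
\end{Thm}

The new step is Lemma \ref{lem: net}, which replaces Theorem 4.1 of \cite{GGV} and the four results that support it.
It uses up to $27k$ points where they use $12k$.
The maximal packing argument behind it is a standard device, and the disks of radius $\frac12 \log 3$ that it exploits are well known; see Parlier \cite{Parlier}.
The two combinatorial steps come from \cite[\S\S2--3]{GGV}, and the first of them goes back to Kneser \cite{Kneser}.
We prove both in the form that we need.

In \S\ref{sec: homologous}, we turn to homologous curves:

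\begin{Thm}
\label{thm: homologous}
If $v \ne 0$, then $\chi(\cc_v(S)) = \omega(\cc_v(S))$.
For a primitive class on a closed surface of genus $g \ge 2$, this number is $g-1$.
\end{Thm}

The color of a curve is the area of a 2-chain, rounded down.
This is a Gauss--Bonnet version of the Euler measure in \cite[\S5.2]{GGV} and of Irmer's signed length \cite{Irmer}, both relatives of Chillingworth's winding number \cite{Chillingworth}.
Rounding removes the need to prove integrality, which is done in \cite[\S5.1]{GGV} with immersed surfaces and an infinite cyclic cover.

We then obtain \cite[Theorem 1.5]{GGV}, with its stated constants and in every genus:

\begin{Thm}
\label{thm: closed}
The closed surface $S_g$ of genus $g \ge 1$ satisfies
\[
g \log g \le \chi(\cc(S_g)) \le g \cdot 4^g .
\]
\end{Thm}

Proposition \ref{prop: hamming} improves the upper bound to $3 \cdot 4^g$.

Theorem 1.4 of \cite{GGV} also asserts that the optimal coloring of $\cc_v(S)$ is unique.
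None of the bounds depends on this assertion, and we do not simplify its proof.
For completeness, \S\ref{subsec: unique} recalls their argument for closed surfaces.
We do not prove uniqueness for surfaces with boundary, where the statement needs an exception (Remark \ref{rem: genus two}).

\subsection{Conventions and notation.}
\label{subsec: conventions}
The surface $S_g^b$ has genus $g$ and $b$ boundary components, which we call \emph{holes}.
Logarithms are natural unless a base is shown.

A surface of Euler characteristic $-k<0$ will carry an arbitrary hyperbolic metric with geodesic boundary, so its area is $2\pi k$.
We identify each curve with its geodesic representative.
Adjacent curves are then disjoint.
A \emph{geodesic subsurface} is a compact subsurface bounded by closed geodesics.
Each one can be cut along geodesics into pairs of pants \cite[Ch.~3--4]{Buser}.
The interior of a pair of pants with geodesic boundary consists of two open ideal triangles and three geodesics that spiral toward the cuffs \cite[\S3.9]{Thurston}.
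The inscribed circle of an ideal triangle has radius $\frac12 \log 3$: for the triangle with vertices $-1,1,\infty$ in the upper half-plane, it has a diameter from $i$ to $3i$.

\section{Separating curves}
\label{sec: separating}

This section contains the whole proof of Theorem \ref{thm: separating}.
Fix a surface $S=S_g^b$ of Euler characteristic $-k<0$.

\subsection{The upper bound.}
\label{subsec: upper}

\begin{Lem}
\label{lem: net}
There is a set $Q \subset S$ of fewer than $27k$ points that meets the interior of every geodesic subsurface.
\end{Lem}

\begin{proof}
By an \emph{$s$-disk} we mean an open hyperbolic disk of radius $s$, isometrically embedded in the interior of $S$.
Put $r=\frac14\log 3$.
An $r$-disk has area greater than $\pi r^2$, so a family of disjoint $r$-disks has fewer than $2k/r^2<27k$ members.
Choose a maximal such family, and let $Q$ be its set of centers.

A geodesic subsurface contains an open ideal triangle, and hence a $2r$-disk $B$.
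By maximality, the $r$-disk concentric with $B$ meets a member of the family.
The center of that member is at distance less than $2r$ from the center of $B$, so it lies in $B$.
\end{proof}

\begin{Lem}
\label{lem: sets}
The non-empty subsets of $\{1,\dots,n\}$ can be colored with at most $n\log_2(2n)$ colors so that two sets get different colors whenever they are disjoint or strictly nested.
\end{Lem}

\begin{proof}
Given $A$, let $p$ be the power of two with $|A|<p\le 2|A|$, and let $a$ be the $(p-|A|)$-th smallest element of $A$.
Give $A$ the color $(p,a)$.
There are at most $\log_2(2n)$ values of $p$ and $n$ values of $a$.
Two sets of color $(p,a)$ both contain $a$, so they are not disjoint.
If they satisfy $A\subset B$, then counting the elements up to $a$ in each gives $p-|A|\le p-|B|$, so $A=B$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm: separating}]
For $c \in \cs(S)$, let $F(c)$ be the component of $S \smallsetminus c$ of smaller area, choosing either one in a tie.
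The set $A(c)=Q\cap F(c)$ is non-empty by Lemma \ref{lem: net}.
Number the points of $Q$, and give $c$ the color that Lemma \ref{lem: sets} assigns to $A(c)$.

Adjacent curves $c$ and $d$ cut $S$ into three geodesic subsurfaces.
Let $M$ be the interior of the middle one.
The sides $F(c)$ and $F(d)$ cannot both contain $M$: they would then cover $S$ and overlap, although each has at most half of its area.
If neither contains $M$, then they are disjoint, and so are $A(c)$ and $A(d)$.
If only $F(d)$ contains $M$, then $F(c)\subset F(d)$, and $A(c)\subsetneq A(d)$ because $M$ contains a point of $Q$.
The remaining case is symmetric.
Thus $c$ and $d$ get different colors.
\end{proof}

\subsection{The lower bound.}
\label{subsec: lower}

Put $n=g+b$.
Build $S$ from a sphere with $n$ holes spaced around the equator by gluing one-holed tori to $g$ of the holes.
Mark one point of the equator in each of the $n$ gaps.
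A chord between two marked points divides the $n$ holes into two sets, and we call the size of the smaller set its \emph{length}.
For each $\ell$ with $2\le \ell<n/2$ there are $n$ chords of length $\ell$.
Drawing such a chord in both hemispheres gives a vertex of $\cs(S)$, which we call a \emph{chord curve}.

\begin{Lem}
\label{lem: chords}
A proper coloring uses at least $n\log(n/4)$ colors on the chord curves.
\end{Lem}

\begin{proof}
We may assume that $n \ge 5$.
If two distinct chords do not cross in their interiors, then their curves can be drawn disjointly, with a hole or a handle between them, so they are adjacent.
The chords of any one color therefore cross pairwise, and in particular they have no common endpoints.
Let $\ell$ be the length of the shortest one.
Each of the others ends at one of the $\ell-1$ marked points on its short side, so at most $\ell$ chords have this color.

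Weight each chord by the reciprocal of its length.
Each color then carries weight at most $1$, while the total weight is
\[
n\sum_{2\le \ell<n/2}\frac1\ell \;\ge\; n\int_2^{n/2}\frac{dx}{x} \;=\; n\log\frac n4 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm: separating}]
The bound is trivial for $k\le 8$.
Otherwise $k=2g+b-2$ gives $n\ge k/2>4$, and the bound follows from Lemma \ref{lem: chords}, since $x\log(x/4)$ increases for $x\ge4$.
Small values of $k$ do not affect the $\Theta$ statement, because $\cs(S)$ is empty for $k=1$ and non-empty for $k\ge2$.
\end{proof}

\section{Homologous curves and the curve graph}
\label{sec: homologous}

In this section, we prove Theorems \ref{thm: homologous} and \ref{thm: closed}.
We may assume that $S$ has negative Euler characteristic, since otherwise $\cc(S)$ has no edges and both results are trivial.

We begin with a familiar observation; compare \cite[\S4]{MRT}.

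\begin{Lem}
\label{lem: cobound}
Two adjacent non-separating curves with the same mod $2$ homology class cut $S$ into two pieces, each bounded by both curves, and one of the pieces contains all of $\del S$.
In particular, the curves are integrally homologous up to sign.
\end{Lem}

\begin{proof}
There are at most two pieces, since the curves are non-separating.
If the conclusion failed, then some loop, or some arc with its ends on $\del S$, would cross one curve exactly once and miss the other.
This is impossible for curves in the same mod $2$ class.
\end{proof}

\subsection{The chromatic number of $\cc_v(S)$.}
\label{subsec: cc_v}

\begin{proof}[Proof of Theorem \ref{thm: homologous} for $S=S_g$]
Orient the curves in $\cc_v(S_g)$ to represent $v$, and fix one of them, $c_0$.
Given $c \in \cc_v(S_g)$, choose a smooth integral 2-chain $D$ with $\del D=c-c_0$, and set
\[
f(c)=\left\lfloor \frac1{4\pi}\int_D dA\right\rfloor \in \bz/(g-1)\bz ,
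\]
where $dA$ is the area form.
Changing $D$ by a 2-cycle changes the integral by an integer multiple of $\mathrm{Area}(S_g)=4\pi(g-1)$, so $f$ is well defined.

Adjacent curves $c$ and $d$ cut $S_g$ into two pieces, by Lemma \ref{lem: cobound}, and neither piece is an annulus.
One of them has oriented boundary $d-c$.
Its genus $h$ satisfies $0<h<g-1$, and its area is $4\pi h$.
Adding it to $D$ shows that
\begin{equation}
\label{eq: shift}
f(d)=f(c)+h\ne f(c).
\end{equation}
Thus $f$ is a proper $(g-1)$-coloring.
For a clique of size $g-1$, cut $S_g$ along $c_0$ and divide the result into a row of $g-1$ two-holed tori.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: homologous} for $S=S_g^b$, $b\ge1$]
Suppose first that the curves in $\cc_v(S)$ are non-separating.
Fill one hole with a one-holed torus and the others with disks, to obtain $S_{g+1}$.
Both pieces in Lemma \ref{lem: cobound} now have positive genus, so adjacent curves remain adjacent.
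The closed case therefore supplies a $g$-coloring.
For a clique of size $g$, divide $S$ into a ring of $g-1$ two-holed tori and one planar piece containing $\del S$.

Suppose instead that the curves are separating.
The class $v$ then determines the non-empty proper set of holes on the left of each curve.
Color a curve by the genus of its left side.
The region between adjacent curves has no holes, so it has positive genus, and their colors differ.
For a clique, take a row of $g+1$ such loops with one handle between consecutive loops, and discard any that are parallel to $\del S$.
Every color that occurs appears on this clique.
\end{proof}

\subsection{The bounds on $\chi(\cc(S_g))$.}
\label{subsec: closed}

Write $H=H_1(S_g;\bF_2)$.
Choose one class $v$ from each pair $\pm v$ of primitive integral classes, along with a base curve for it.
The colorings of \S\ref{subsec: cc_v} then define $f(c)\in\bz/(g-1)\bz$ for every non-separating curve $c$.

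\begin{proof}[Proof of Theorem \ref{thm: closed}]
For the upper bound, color a non-separating curve $c$ by the pair consisting of its class in $H$ and $f(c)$.
This coloring is proper by Lemma \ref{lem: cobound} and \eqref{eq: shift}, and it uses fewer than $(g-1)4^g$ colors.

Theorem \ref{thm: separating} takes care of the separating curves when $g$ is large, but the following cruder coloring works for all $g$.
For $1\le h\le g/2$, fix a subspace $V_h\subset H$ of dimension $2g-2h+1$.
If the smaller side $F(c)$ has genus $h$, then its homology is a $2h$-dimensional subspace of $H$, so it contains a non-zero $u\in V_h$.
Give $c$ the new color $(h,u)$.
As in \S\ref{subsec: upper}, the smaller sides of adjacent curves are disjoint or strictly nested.
If they have equal genus, then they are disjoint, so their homologies meet only in $0$.
This coloring is therefore proper.
It uses fewer than $\sum_{h\ge1}2^{2g-2h+1}=\frac23 \cdot 4^g$ colors, which brings the total to less than $g\cdot4^g$.

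For the lower bound, a pants decomposition settles the case $g=2$.
For $g\ge3$, return to the model of \S\ref{subsec: lower}, with $n=g$.
From each of the $g$ one-holed tori, take its boundary and one non-separating curve inside it.
These $2g$ curves are adjacent to one another and to every chord curve.
Lemma \ref{lem: chords} gives
\[
\chi(\cc(S_g))\ge 2g+g\log(g/4)>g\log g. \qedhere
\]
\end{proof}

Two classes in $H$ with odd intersection number can share their colors, and this saves a factor of order $g$.
We group the classes using the covering property of Hamming's code \cite{Hamming}.
The same grouping problem arises in quantum computing, for anticommuting Pauli operators \cite{Zhao}.

\begin{Prop}
\label{prop: hamming}
$\chi(\cc(S_g))<3\cdot4^g$.
\end{Prop}

\begin{proof}
The $2g\times2g$ matrix over $\bF_2$ with zeros on the diagonal and ones elsewhere is alternating and squares to the identity.
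It is therefore the matrix of the intersection form $\langle\,,\rangle$ in some basis $e_1,\dots,e_{2g}$ of $H$.
Choose $m$ with $g<2^m\le2g$ and a linear map $\lambda:H\to\bF_2^m$ that sends $e_1,\dots,e_{2^m}$ bijectively onto $\bF_2^m$.
Every class is uniquely of the form $w+e_i$ with $w\in\ker\lambda$ and $i\le2^m$.
Give it the label $(w,\langle w,e_i\rangle)$.
There are fewer than $2\cdot4^g/g$ labels, and distinct classes with the same label satisfy
\[
\langle w+e_i,w+e_j\rangle=\langle w,e_i\rangle+\langle w,e_j\rangle+1=1 .
\]
Hence adjacent curves with the same label have the same class in $H$.
In the proof of Theorem \ref{thm: closed}, we may thus replace the class of a non-separating curve by its label.
The total number of colors drops below $2\cdot4^g+\frac23\cdot4^g$.
\end{proof}

\subsection{Unique colorability.}
\label{subsec: unique}

This subsection is not used above, and its argument is that of \cite[\S5.4]{GGV}.
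It rests on two published facts.
\begin{enumerate}
\item The graph $\cc_v(S_g)$ is connected for $g\ge3$ and $v$ primitive \cite[Theorem 1.9]{Putman}.
\item Let the curves $d_1,\dots,d_{g-2}$ divide $S_{g-1}^2$ into a row of two-holed tori, with one hole at each end.
The pure mapping class group $\PMod(S_{g-1}^2)$ is generated by Dehn twists about curves that each meet at most one $d_i$.
These are the Humphries generators \cite[Fig.~4.10]{FM}.
\end{enumerate}

\begin{Prop}
For $g \ge 2$ and $v$ primitive, every proper $(g-1)$-coloring $\phi$ of $\cc_v(S_g)$ agrees with $f$ up to renaming the colors.
\end{Prop}

\begin{proof}
For $g=2$ there is only one color, so assume that $g\ge3$.
Cut $S_g$ along a curve $c\in\cc_v(S_g)$, and take $d_i$ as in (2), indexed so that $f(d_i)=f(c)+i$.
The clique $K=\{c,d_1,\dots,d_{g-2}\}$ has $g-1$ vertices, and a generator $T$ fixes all but at most one of them.
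For every $\psi\in\PMod(S_{g-1}^2)$, both $\psi K$ and $\psi TK$ use every color, so $\phi(\psi Td_i)=\phi(\psi d_i)$ for all $i$.
Thus $\phi$ is constant on the orbit of $d_i$.

By \eqref{eq: shift} and the classification of surfaces, this orbit consists of all neighbors $d$ of $c$ with $f(d)=f(c)+i$.
It follows that $\phi=\sigma_c\circ f$ on $c$ and its neighbors, for some bijection $\sigma_c$.
Adjacent curves $c$ and $d$ lie in a common clique of size $g-1$, so $\sigma_c=\sigma_d$.
By (1), $\sigma_c$ does not depend on $c$.
\end{proof}

\begin{Rem}
\label{rem: genus two}
The arXiv version of \cite{GGV} states uniqueness for all surfaces with boundary as well.
This fails for a non-separating class on $S_2^1$.
There the clique number is $2$.
By Lemma \ref{lem: cobound}, adjacent curves cobound a pair of pants with the hole, so they become isotopic when the hole is filled with a disk.
The graph $\cc_v(S_2)$ has more than one vertex, as one sees by twisting about a separating curve, so $\cc_v(S_2^1)$ is disconnected.
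Exchanging the two colors on one component produces a different partition into color classes.
\end{Rem}

\section{Problems for further study}

Lemma \ref{lem: net} helps only with curves that have two sides to compare, and the gap in Theorem \ref{thm: closed} remains exponential.

\begin{Prob}
\textup{Can the non-separating curves on $S_g$ be colored with fewer than $C^g$ colors, for some $C<4$ and all large $g$?}
\end{Prob}

\begin{Prob}
\textup{What is the best constant in Lemma \ref{lem: net} for an arbitrary hyperbolic metric?
A pants decomposition shows that it is at least $1$.}
\end{Prob}

\end{document}
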